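\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SO}{\mathscr O}
\newcommand{\I}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\Xsm}{X^{\textup{log-sm}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[A short proof of logarithmic resolution]{A Short Proof of Logarithmic Resolution by Weighted Toroidal Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

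\begin{abstract}
We give a short proof of Quek's logarithmic embedded resolution in characteristic zero, with the same invariant and the same centers. A single comparison lemma yields the uniqueness of the center, and the semicontinuity, functoriality and decrease of the invariant. One clause of the original statement needs correction: whatever centers are chosen, proper transforms cannot commute with all logarithmically smooth base changes. We prove that they commute with saturated ones. We also prove that the same algorithm, run with weak transforms, gives a resolution that is functorial for all logarithmically smooth morphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main theorem}

Fix a field $\kk$ of characteristic zero. A \emph{toroidal stack} is a fs logarithmic Deligne--Mumford stack of finite type that is logarithmically smooth over $\kk$. A \emph{pair} $X\subset Y$ consists of a toroidal stack $Y$ and a reduced closed substack $X$ of pure codimension $c$ that is generically toroidal for the induced logarithmic structure. A \emph{morphism of pairs} is a logarithmically smooth morphism $g\colon\wt Y\to Y$ with $\wt X=X\times_Y\wt Y$. Fiber products are taken in the fs category.

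To an ideal $\I$ on $Y$ and a point $y$, \S\ref{s:inv} attaches an invariant $\inv_y(\I)$. It is a finite nondecreasing sequence of rational numbers, possibly followed by $\infty$. Sequences are ordered lexicographically, and a sequence is larger than its proper extensions. We write $\max\inv(X\subset Y)$ for the largest value attained by the ideal of $X$. The invariant and the centers below are those of \cite{Que22}, as we check in Appendix \ref{s:app}.

\begin{theorem}\label{main}
To each pair $X\subset Y$ with $X$ not toroidal, one can attach a toroidal center, with weighted toroidal blow-up $\pi\colon Y'\to Y$ and proper transform $X'$, so that:
\begin{enumerate}
\item $Y'$ is a toroidal stack, and $X'\subset Y'$ is a pair;
\item $\max\inv(X'\subset Y')<\max\inv(X\subset Y)$;
\item $\pi$ is an isomorphism off the closed locus where the invariant is maximal;
\item the exceptional divisor $E$ lies in the toroidal divisor of $Y'$;
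\item for every surjective morphism of pairs, the center on $\wt Y$ is the pullback of the center on $Y$, we have $\wt Y'=Y'\times_Y\wt Y$, and $\wt X'$ is the schematic closure of $(X'\times_{Y'}\wt Y')\setminus\wt E$.
\end{enumerate}
After finitely many iterations one obtains $\Pi\colon Y_N\to\dots\to Y_0=Y$, with proper transforms $X_i\subset Y_i$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_N$ and $Y_N$ are toroidal stacks;
\item $\Pi$ is an isomorphism over the logarithmically smooth locus $\Xsm$;
\item $\Pi^{-1}(X\setminus\Xsm)$ lies in the toroidal divisor;
\item the sequence $(X_i\subset Y_i)$ commutes, up to empty blow-ups, with base change along a morphism of pairs $g$, surjective or not, provided that $g$ is saturated (for example, strict) or that $X$ is a Cartier divisor.
\end{enumerate}
\end{theorem}

\subsection{The scope of functoriality}

Theorem \ref{main} is \cite[Theorem 1.1]{Que22}, with one difference. There, $(X\subset Y)\mapsto(X'\subset Y')$ is said to be a functor on pairs, and (d) carries no proviso. We do not prove this stronger wording, because it is false. A four-dimensional counterexample is given in \S\ref{s:ex}, and changing the centers does not help:

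\begin{proposition}\label{nogo}
There is a pair $X\subset Y$ with the following property. For every weighted toroidal blow-up $Y'\to Y$ satisfying \textup{(ii)} and \textup{(iii)}, there is a surjective morphism of pairs such that the proper transform of $\wt X$ in $Y'\times_Y\wt Y$ is not the preimage of $X'$.
\end{proposition}

The reason is that logarithmically smooth morphisms need not be flat. The application to Hironaka's theorem in \cite[\S1.2]{Que22} needs only strict morphisms and is unaffected. For unrestricted functoriality, one carries along the weak transform (\S\ref{s:drop}) instead.

\begin{theorem}\label{weak}
Run the same algorithm on the successive weak transforms of the ideal of $X$, until the maximal invariant is the sequence $(1,\dots,1)$ of length $c$. Each step is a weighted toroidal blow-up supported on the maximal locus, and lowers the maximal invariant. The resulting sequence $\Pi$ and the proper transform $X_N$ satisfy \textup{(a)--(c)}. Up to empty blow-ups, both commute with base change along every morphism of pairs, surjective or not.
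\end{theorem}

\subsection{Relation to earlier methods}

Resolution by weighted blow-ups is due to Abramovich--Temkin--W{\l}odarczyk \cite{ATW24} and McQuillan \cite{McQ20}. The toroidal version \cite{Que22} uses idealistic exponents, MC-invariant and $\mathscr D$-balanced coefficient ideals, and the \'etale equivalence of hypersurfaces of maximal contact. Admissibility, uniqueness, semicontinuity, functoriality and decrease each require their own induction there. Related treatments, also based on logarithmic maximal contact, are \cite{AQ21} and \cite[\S6.5]{Tem23}.

Shorter proofs are known when the ambient space is regular, possibly with a normal crossings divisor \cite{Wlo22,ABQTW25,Tem25a,Bra25,Wlo26}. We borrow the following ideas.
\begin{itemize}
\item The choice of ordinary parameters in Step 1 of Lemma \ref{exist} is Method 1 of Brais \cite{Bra25}, which extends \cite{AQS24}.
\item The exchange of parameters, uniqueness through admissibility, and the lifting of derivations to the extended Rees algebra follow W{\l}odarczyk \cite{Wlo22}; see also \cite{ATW24,Que22,QR22}.
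\item Extracting monomials by logarithmic derivations, and reading a resolution off a principalization, are as in \cite{ATW20}.
\item Certifying the center by an open condition has a precedent in Temkin's Tschirnhaus coordinates \cite{Tem25b}.
\end{itemize}

Our contribution is Definition \ref{forced}. It records only that each generator of the center, ordinary or monomial, is obtained by differentiating $\I$ within a given budget. Lemma \ref{compare} shows that such generators bound the invariant from above at \emph{every} point. The condition passes directly to nearby points, to logarithmically smooth pullbacks, and to the blow-up. So that lemma replaces the separate inductions, and we never form a coefficient ideal or coefficient algebra. The two theorems are proved in \S\S\ref{s:centers}--\ref{s:res}, using only the standard facts in \S\ref{s:rem}.

\section{Toroidal centers}\label{s:centers}

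\subsection{Reminders}\label{s:rem}

\'Etale locally, a toroidal stack is a \emph{strict} toroidal scheme $U$, that is, one with a Zariski logarithmic structure. Let $\Omega_U$ be its locally free sheaf of logarithmic differentials. Functions are \emph{independent} if their differentials are linearly independent in every fiber of $\Omega_U$. We use the following facts from \cite{Kat89,Kat94,Ogu18}.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $U$ is normal, and its toroidal divisor is nowhere dense. The logarithmic structure is the sheaf of functions invertible off this divisor; we call its sections \emph{monomials}. Affine toric varieties are toroidal, and being toroidal is local for strict smooth covers.

\item By a \emph{derivation} we always mean a section of $\Omega_U^\vee$, that is, a $\kk$-derivation $D$ with $Dm\in(m)$ for all monomials $m$. If $g\colon\wt U\to U$ is logarithmically smooth, then $g^*\Omega_U\to\Omega_{\wt U}$ is locally split injective. Hence independent functions stay independent, and derivations lift locally. A strict closed subscheme of $U$ is toroidal if and only if it is locally cut out by independent functions.

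\item Near $y\in U$ there is a chart by the characteristic monoid $M$ at $y$, written multiplicatively. Put $M^+=M\setminus\{1\}$. The ring $\SO_y/(M^+)$ is regular, and lifts $x_1,\dots,x_n$ of regular parameters are called \emph{ordinary parameters}. Functions vanishing at $y$ are independent near $y$ exactly when they extend to such a system. The map $U\to\Spec\kk[M][x_1,\dots,x_n]$ is smooth at $y$, and
\[
\widehat\SO_y=\kappa[[x_1,\dots,x_n,M]]
\]
for any coefficient field $\kappa$.

\item A fs fiber product is finite over the ordinary one. Logarithmically smooth morphisms and saturated morphisms are stable under base change. A morphism with both properties is flat.
\end{enumerate}

In (T3), take $\kappa\supset\kk(z)$, where $z$ is a tuple in $\SO_y$ lifting a transcendence basis of the residue field. The $dx_i$, the $dz$, and $d\log$ of a basis of $M^{\rm gp}$ form a basis of $\Omega_{U,y}$. The dual basis contains the $\kappa$-linear operators $\partial_i=\partial/\partial x_i$ and the Euler operators $\theta_\nu$ of $M$.

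We call the elements $x^\alpha m$ with $m\in M$ \emph{terms}. A term \emph{occurs in} an ideal $\I$ if it has a nonzero coefficient in some $f\in\I_y$. A function lies in an ideal generated by terms if and only if each of its terms is divisible by one of the generators.

\subsection{Presentations}

\begin{definition}
A \emph{presentation} $P=(x_i,w_i;m_j,e_j)$ on $U$ consists of independent functions $x_1,\dots,x_k$ with rational weights $w_1\ge\dots\ge w_k>0$, and finitely many monomials $m_j$ with rational weights $e_j>0$. Either list may be empty. We put $w_{k+1}=0$ and $(x)=(x_1,\dots,x_k)$.

The invariant $\inv(P)$ is $(1/w_1,\dots,1/w_k)$, followed by $\infty$ if $P$ has monomials. The common zero locus of the $x_i$ and $m_j$ is $V(P)$. A presentation \emph{at} $y$ is one defined near $y$ with $y\in V(P)$. For $t\in\QQ$, set
\[
F_t=F_t(P)=\bigl\{f\in\SO_U: fT^t\text{ is integral over }\SO_U[T^{-1},\,x_iT^{w_i},\,m_jT^{e_j}]\bigr\}.
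\]
A \emph{toroidal center} on a toroidal stack is a family of ideals $F=(F_t)$ that is \'etale locally of this form. Its \emph{support} is given locally by $V(P)$.
\end{definition}

In the notation of \cite[\S3.2]{Que22}, this is the center $(x_1^{1/w_1},\dots,x_k^{1/w_k},Q^{1/d})$, where $d$ is sufficiently divisible and $Q$ is generated by the $m_j^{d/e_j}$.

The filtration $F$ is decreasing and multiplicative, and $f^r\in F_{rt}$ implies $f\in F_t$. Off $V(P)$, every $F_t$ is the unit ideal. If another center $F^*$ has $x_i\in F^*_{w_i}$ and $m_j\in F^*_{e_j}$ for all $i,j$, then $F\subset F^*$.

Let $P$ be a presentation at $y$. After multiplying by units, we may assume $m_j\in M^+$. Define ideals of $M$ by
\[
Q_t=\Bigl\{m\in M: \textstyle\prod_j m_j^{r_j}\text{ divides }m^r\text{ for some }r\ge1,\ r_j\ge0\text{ with }\sum_jr_je_j\ge rt\Bigr\}.
\]
Thus $Q_t=M$ for $t\le0$, and $Q_t\subset M^+$ for $t>0$. Let $\ell\ge1$ be an integer such that all $n_i=\ell w_i$ are integers, and put
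\begin{gather*}
R=\bigoplus_{d\in\ZZ}F_{d/\ell}T^d,\qquad s=T^{-1},\qquad x_i'=x_iT^{n_i},\\
M'=\{mT^d: d\in\ZZ,\ m\in Q_{d/\ell}\}.
\end{gather*}

\begin{lemma}[Local structure]\label{local}
The monoid $M'$ is fs, and near $y$ we have
\[
R=\SO_U\otimes_{\kk[M][x]}\kk[M'][x'],\qquad
F_t=\sum_{\alpha\in\NN^k}x^\alpha\,Q_{t-w\cdot\alpha}\,\SO_U.
\]
In particular, $\Spec R$ is smooth over $\Spec\kk[M'][x']$.
\end{lemma}

\begin{proof}
Choose $r\ge1$ with all $r\ell e_j$ integers. Then $M'$ is the saturation of the monoid generated by $M$, $s$ and the $m_j^rT^{r\ell e_j}$, so it is fs.

Shrink $U$ so that it is smooth over $\Spec\kk[M][x]$, and call the tensor product $R_1$. By flatness, $R_1\subset\SO_U[T^{\pm1}]=R_1[1/s]$. Being smooth over $\kk[M'][x']$, the algebra $R_1$ is normal. It is also integral over $\SO_U[s,x_i',m_j^rT^{r\ell e_j}]$. So it is the integral closure of this algebra in $\SO_U[T^{\pm1}]$, which is $R$.

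Graded pieces give the formula for $F_t$ when $\ell t\in\ZZ$. Replacing $\ell$ by its multiples gives it for all $t$.
\end{proof}

Since $F_t+(x)$ is generated by the $x_i$ and $Q_t$, comparing terms gives
\begin{equation}\label{mono}
m\in M,\quad m\in F_t+(x)\text{ at }y\quad\Longrightarrow\quad m\in Q_t\subset F_t.
\end{equation}

For $1\le i\le k+1$, we say that a derivation has \emph{level} $i$ if it kills $x_1,\dots,x_{i-1}$.

\begin{lemma}\label{calc}
Let $P$ be a presentation at $y$, and let $1\le i\le k+1$. Near $y$:
\begin{enumerate}
\item A derivation of level $i$ maps $F_t$ into $F_{t-w_i}$.
\item \textup{(Exchange)} Let $z\in F_t$, with $t>0$ and $t\ge w_i$. Suppose that $x_1,\dots,x_{i-1},z$ are independent. Then $i\le k$ and $t=w_i$. After permuting the $x_l$ with $l\ge i$ and $w_l=w_i$, one can replace $x_i$ by $z$ without changing $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
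Part (i) is the Leibniz rule, applied to the generators $x^\alpha m$ of Lemma \ref{local}.

For (ii), write $z$ as a combination of these generators. They all vanish at $y$. Their differentials vanish at $y$ as well, except for the generators $x_l$ with $w_l\ge t$. By independence, some $dx_l$ with $l\ge i$ appears in $dz(y)$. Then $t\le w_l\le w_i\le t$, and we may assume $l=i$.

Collecting the generators divisible by $x_i$ gives $z=ux_i+h$. Here $u$ is a unit, and $h$ is a combination of generators not involving $x_i$. So $h$ has weight at least $t$ for the new presentation too. Each of the two filtrations therefore contains the generators of the other.
\end{proof}

\section{Weighted toroidal blow-ups}

Let $F$ be a toroidal center on a toroidal stack $Y$, with support $Z$. Let $\ell$ clear the denominators of the $w_i$ in local presentations. With $R$ as above, set
\[
B=\Spec_YR,\qquad B_+=B\setminus V(R_{>0}),\qquad \pi\colon Y'=[B_+/\Gm]\to Y.
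\]
Inverting a homogeneous element of positive degree gives the same ring in $R$ and in $R_{\ge0}$. So $Y'$ is the stack-theoretic Proj of $R_{\ge0}$. This is the weighted toroidal blow-up of \cite[\S4.4]{Que22}, along the center $F$ with its weights multiplied by $\ell$. Its exceptional divisor is $E=\{s=0\}$.

The \emph{pullback} of $F$ along a logarithmically smooth morphism is the center given by the pulled-back presentations.

\begin{proposition}\label{blowup}\leavevmode
\begin{enumerate}
\item $B$ and $Y'$ are toroidal. The toroidal divisor of each is the union of $\{s=0\}$ and the preimage of that of $Y$. The map $B_+\to Y'$ is strict, smooth and surjective.
\item $\pi$ is proper and an isomorphism over $Y\setminus Z$, and $\pi^{-1}(Z)=E$ as sets.
\item If $g\colon\wt Y\to Y$ is logarithmically smooth, the blow-up of the pullback of $F$ is $Y'\times_Y\wt Y$.
\end{enumerate}
\end{proposition}

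\begin{proof}
(i) By Lemma \ref{local}, the chart $M'$ makes $B$ toroidal locally over $Y$. This structure is trivial exactly where $s$ and $M$ are invertible. By (T1), the local structures glue.

For $h\in R_d$ with $d>0$, give $W=V(h-1)\subset B$ the induced logarithmic structure. The action map $W\times\Gm\to\{h\ne0\}$ is a $\mu_d$-torsor, hence \'etale. It is strict, because the elements of $M'$ are homogeneous. So $W$ is toroidal. The stacks $[W/\mu_d]$ form an open cover of $Y'$ locally over $Y$, and their logarithmic structures glue by (T1).

(ii) These charts show that $Y'$ is proper over the ordinary Proj of $R_{\ge0}$, hence over $Y$. Over $Y\setminus Z$ we have $B=Y\times\Gm$. The locus $s=0$ lies over $Z$, since $F_{1/\ell}\subset sR$. On the locus $s\ne0$, the ideal $(R_{>0})$ vanishes exactly over $Z$.

(iii) The product $B\times_Y\wt Y$ is logarithmically smooth over $B$, hence toroidal. Its algebra is therefore normal, with $s$ a nonzerodivisor. This algebra is finite over $g^*R$, and becomes $\SO_{\wt Y}[T^{\pm1}]$ when $s$ is inverted. So it is the integral closure of the image of $g^*R$ in $\SO_{\wt Y}[T^{\pm1}]$, which is the algebra $\wt R$ of the pulled-back center. By integrality, $\wt B_+$ is the preimage of $B_+$. Now divide by $\Gm$.
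\end{proof}

\section{The invariant and the center of an ideal}\label{s:inv}

\subsection{Forced presentations}

Let $\I$ be a coherent ideal and $P$ a presentation on $U$. For $1\le i\le k+1$, let $\I_{i,t}$ be the ideal generated by the local sections $D_1\cdots D_rf$, where
\[
f\in\I,\qquad r\ge0,\qquad D_\nu\text{ has level }l_\nu\le i,\qquad w_{l_1}+\dots+w_{l_r}\le1-t.
\]
Thus a derivation of level $l$ costs $w_l$, and those of level $k+1$ are free. The ideal $\I_{i,t}$ depends only on $\I$, on $x_1,\dots,x_{i-1}$ and on $w_1,\dots,w_i$.

\begin{definition}\label{forced}
The presentation $P$ is \emph{$\I$-admissible} if $\I\subset F_1(P)$. It is \emph{$\I$-forced} if
\[
x_i\in\I_{i,w_i}\quad\text{for all }i,\qquad\qquad m_j\in\I_{k+1,e_j}+(x)\quad\text{for all }j.
\]
\end{definition}

Each condition is expressed by finitely many identities, so it spreads from a stalk to a neighborhood.

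\begin{lemma}[Comparison]\label{compare}
Let $P$ be $\I$-forced on $U$, let $q$ be any point of $U$, and let $P^*$ be an $\I$-admissible presentation at $q$. Then $\inv(P^*)\le\inv(P)$. If equality holds, then $F(P)\subset F(P^*)$ at $q$, and $q\in V(P)$.
\end{lemma}

\begin{proof}
Mark the data of $P^*$ with stars, and assume $\inv(P^*)\ge\inv(P)$. We arrange $(x_i^*,w_i^*)=(x_i,w_i)$ for $i=1,\dots,k$ in turn, without changing $F^*$ or $\inv(P^*)$.

Suppose this is done for the indices below $i$. The assumed inequality gives $w_i^*\le w_i$, where $w_i^*=0$ if $k^*=i-1$. The levels $l\le i$ mean the same for $P$ and $P^*$. Since $\I\subset F_1^*$, Lemma \ref{calc}(i) gives $\I_{i,t}\subset F^*_t$. Hence $x_i\in F^*_{w_i}$. By Lemma \ref{calc}(ii), $w_i^*=w_i$ and we may take $x_i^*=x_i$.

As $\inv(P)$ has no further finite entry, the assumed inequality now gives $k^*=k$. So $\I_{k+1,t}\subset F_t^*$ as before, and $m_j\in F^*_{e_j}+(x)$. By \eqref{mono}, $m_j\in F^*_{e_j}$, and $P^*$ has monomials if $P$ does. Thus the two invariants are equal, and $F\subset F^*$. Finally, the $x_i$ and $m_j$ vanish at $q$, because they have positive weight for $F^*$.
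\end{proof}

\begin{lemma}[Existence]\label{exist}
At each $y\in V(\I)$ there is a presentation that is both $\I$-forced and $\I$-admissible. It has $1/w_1\in\NN$ if $k\ge1$, and each $e_j$ is of the form $1-w\cdot\alpha$ with $\alpha\in\NN^k$.
\end{lemma}

\begin{proof}
We work in $\SO_y$, with maximal ideal $\mm$.

\emph{Step 1: the ordinary parameters.} Put $w_0=1$. Suppose we have independent $x_1,\dots,x_i\in\mm$ and weights $w_1\ge\dots\ge w_i>0$, with $x_l\in\I_{l,w_l}$ for $l\le i$. Write $\|\alpha\|=\sum_{l\le i}w_l\alpha_l$. Suppose also that the following holds for $v=w_i$:
\begin{equation}\label{star}
\I\subset(M^+)+\sum_{\|\alpha\|+v\beta\ge1}x_1^{\alpha_1}\cdots x_i^{\alpha_i}\,\mm^\beta.
\end{equation}
For $i=0$, this says $\I\subset\mm$.

Extend $x_1,\dots,x_i$ to ordinary parameters $x_1,\dots,x_n$. For $\alpha\in\NN^n$ put $\beta(\alpha)=\sum_{l>i}\alpha_l$. When $0<v\le w_i$, condition \eqref{star} says that every term $x^\alpha$ occurring in $\I$ has $\|\alpha\|+v\beta(\alpha)\ge1$.

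If every term $x^\alpha$ occurring in $\I$ has $\|\alpha\|\ge1$, stop and set $k=i$. This happens at the latest when $i=n$. Otherwise let
\begin{equation}\label{next}
w_{i+1}=\max\Bigl\{\frac{1-\|\alpha\|}{\beta(\alpha)}: x^\alpha\text{ occurs in }\I,\ \|\alpha\|<1\Bigr\}.
\end{equation}
By \eqref{star}, the denominators are positive and the fractions are at most $w_i$. The maximum exists because the numerators take finitely many values. Now \eqref{star} holds for $v=w_{i+1}$. This implies \eqref{star} at stage $i+1$, however the next parameter is chosen.

Let $x^\alpha$ attain the maximum and occur in $f\in\I$. Renumber the last $n-i$ parameters so that $\alpha_{i+1}>0$. Let $\alpha^-$ be $\alpha$ with this entry lowered by one, and put $z=\partial^{\alpha^-}f$. The derivation $\partial_l$ has level $\min(l,i+1)$, so the total cost is $1-w_{i+1}$ and $z\in\I_{i+1,w_{i+1}}$.

By \eqref{star} for $v=w_{i+1}$, the term $x^{\alpha^-}$ does not occur in $f$, so $z(y)=0$. In characteristic zero, $\partial_{i+1}z=\partial^\alpha f$ is a unit. So $x_1,\dots,x_i,z$ are independent, and we continue with $z$ as the new $x_{i+1}$.

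\emph{Step 2: the monomials.} Only finitely many $\alpha\in\NN^k$ have $w\cdot\alpha<1$. For each of them, let $S_\alpha$ be the set of $m\in M$ such that some term $x^\alpha x^\gamma m$ occurs in $\I$, where $x^\gamma$ involves only $x_{k+1},\dots,x_n$. The stopping rule gives $S_\alpha\subset M^+$. Choose finitely many elements of $S_\alpha$ generating the same ideal of $M$, and give them weight $1-w\cdot\alpha$. As $\alpha$ varies, these are the $(m_j,e_j)$. Every term occurring in $\I$ now lies in $F_1$, so the presentation is admissible.

It remains to prove that $S_\alpha$ lies in $K=\I_{k+1,1-w\cdot\alpha}+(x)$. Let $x^\alpha x^\gamma m$ occur in $f\in\I$. Then $x^\gamma m$ occurs in $\partial^\alpha f$, and $\partial^\alpha f\in K$.

The ideal $K$ is stable under all derivations of level $k+1$. So the ideal $\overline K$ that it generates in $\kappa[[x_{k+1},\dots,x_n,M]]$ is stable under the $\partial_l$ with $l>k$ and under the $\theta_\nu$. The operators $x_l\partial_l$ and $\theta_\nu$ act diagonally on terms, and distinct terms have distinct joint eigenvalues. Hence $\overline K$ contains every term of each of its elements: this is linear algebra modulo each power of the maximal ideal, and follows exactly by Krull's intersection theorem. Thus $x^\gamma m\in\overline K$. Applying $\partial^\gamma$ gives $m\in\overline K$, and $m\in K$ by faithful flatness.
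\end{proof}

\subsection{The associated toroidal center}

Put $\inv_y(\I)=(0)$ if $y\notin V(\I)$. Otherwise put
\[
\inv_y(\I)=\max\{\inv(P): P\text{ is an $\I$-admissible presentation at }y\}.
\]
By the two lemmas, the maximum exists and is attained by the presentation of Lemma \ref{exist}. Clearly, enlarging $\I$ cannot increase the invariant.

\begin{theorem}\label{center}\leavevmode
\begin{enumerate}
\item Let $P$ be $\I$-forced and $\I$-admissible on $U$. Then $\inv_q(\I)\le\inv(P)$ for all $q\in U$, with equality exactly on $V(P)$. For $q\in V(P)$, the stalk $F(P)_q$ is the smallest filtration given by an admissible presentation at $q$ with this invariant. In particular, it depends only on $\I$.
\item The invariant is upper semicontinuous. In bounded dimension, its possible values form a well-ordered set.
\item Logarithmically smooth pullback preserves forced presentations, admissible presentations, and the invariant.
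\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{compare}. Together with Lemma \ref{exist}, it gives semicontinuity. By \eqref{next}, once the first $i$ entries are fixed, the next finite entry lies in a finite union of sets $\lambda\NN$ with $\lambda>0$. Such a union is well-ordered, and the number of finite entries is at most the dimension. This proves (ii).

For (iii), admissibility clearly pulls back. By (T2), derivations lift locally, and a lift has the same level. So the identities in Definition \ref{forced} pull back. Now apply (i) on both sides.
\end{proof}

By (iii), the invariant is defined on any toroidal stack $Y$, and it attains a maximum by quasi-compactness. Let $\I\ne\SO_Y$ be nowhere zero, and let $Z$ be the closed locus where its invariant is maximal. By (i) and (iii), the filtrations $F(P)$ of Lemma \ref{exist} at the points of $Z$ glue with the trivial filtration on $Y\setminus Z$. We obtain a toroidal center $F(\I)$ with support $Z$.

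We always blow up $F(\I)$ using the least possible $\ell$. If $k\ge1$, then $n_1$ divides $\ell$, so the $n_i$ are coprime. This is therefore the blow-up along the \emph{reduced} center, in the terminology of \cite{Que22}.

Parts (i) and (iii) also give the following for any logarithmically smooth $g\colon\wt Y\to Y$:
\begin{equation}\label{funct}
\text{the pullback of }F(\I)\text{ is }
\begin{cases}
F(\I\SO_{\wt Y})&\text{if }g(\wt Y)\text{ meets }Z,\\
\text{trivial}&\text{otherwise.}
\end{cases}
\end{equation}
In the first case the maximal invariants agree, and hence so do the integers $\ell$.

Write $1^c$ for the sequence $(1,\dots,1)$ of length $c$.

\begin{lemma}\label{smooth}
We have $\inv_y(\I)=1^c$ if and only if $\I_y$ is generated by $c$ independent functions vanishing at $y$. If $\I$ is the ideal of a pair $X\subset Y$ of codimension $c$ and $y\in X$, then $\inv_y(\I)\ge1^c$, with equality exactly on $\Xsm$.
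\end{lemma}

\begin{proof}
Independent generators with weight $1$ form a forced and admissible presentation. Conversely, take $P$ as in Lemma \ref{exist}. If $w_i=1$, then $x_i\in\I_{i,1}=\I$. So $\inv(P)=1^c$ gives $(x)\subset\I\subset F_1=(x)$.

For the second claim, suppose $\inv_y(\I)\le1^c$. All entries are at least $1$, so the invariant begins with $c$ ones, and $X\subset V(x_1,\dots,x_c)$. The latter is toroidal, hence normal, and has codimension $c$. So it equals $X$ near $y$, and $\inv_y(\I)=1^c$. The case of equality follows from (T2).
\end{proof}

\section{Logarithmic embedded resolution}\label{s:res}

\subsection{The invariant drops}\label{s:drop}

Let $\I\ne\SO_Y$ be nowhere zero, and let $Y'\to Y$ be the blow-up of $F(\I)$. By admissibility, $\I T^\ell\subset R$. The ideal $\I'=s^{-\ell}\I R$ is homogeneous, so it descends to $Y'$. We call it the \emph{weak transform} of $\I$.

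\begin{theorem}\label{drop}
On $Y'$ we have $\max\inv(\I')<\max\inv(\I)$.
\end{theorem}

\begin{proof}
By Theorem \ref{center}(iii), we may compute on $B_+$. The claim is clear away from the center. Near a point of the center, take $P$ as in Lemma \ref{exist}. The numbers $\ell e_j$ are integers, so $m_j'=m_jT^{\ell e_j}$ lies in $M'$. By Lemma \ref{local}, $P'=(x_i',w_i;m_j',e_j)$ is a presentation on $B$. We claim that it is $\I'$-forced.

Let $D$ be a derivation of level $l$ on the base. Extend it by $DT=0$, and put $D'=s^{\ell w_l}D$. By Lemma \ref{calc}(i), $D'$ preserves $R$. It is logarithmic, since $D'(mT^d)=s^{\ell w_l}(Dm/m)\,mT^d$. It has level $l$ for $P'$. Moreover,
\[
D_1'\cdots D_r'(fT^\ell)=(D_1\cdots D_rf)\,T^{\ell(1-w_{l_1}-\dots-w_{l_r})}.
\]
Multiplying by powers of $s$, we find $\I_{i,t}T^{\ell t}\subset\I'_{i,t}$ whenever $\ell t\in\ZZ$. In particular, $x_i'\in\I'_{i,w_i}$.

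Next, write $m_j\equiv h$ modulo $(x)$, with $h\in\I_{k+1,e_j}$. Then $h'=hT^{\ell e_j}$ lies in $\I'_{k+1,e_j}$, and $s^{\ell e_j}(m_j'-h')\in(x')$. The ring $R/(x')$ is flat over the domain $\kk[M']$, so $s$ is a nonzerodivisor in it. Hence $m_j'-h'\in(x')$, which proves the claim.

Every element of $M'$ of positive degree has a power divisible by some $m_j'$. So $R_{>0}$ vanishes on $V(P')$, and $B_+$ is disjoint from $V(P')$. For every $q\in B_+$ over our neighborhood, Lemma \ref{compare} now gives
\[
\inv_q(\I')<\inv(P')=\inv(P)=\max\inv(\I).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\I$ be the ideal of $X$. Since $X$ is not toroidal, $c\ge1$ and $\I$ is nowhere zero. Blow up $F(\I)$. By Lemma \ref{smooth}, its support misses the dense open substack $\Xsm$ of $X$. So $X'$ is reduced, of pure codimension $c$, and generically toroidal. Parts (i), (iii) and (iv) now follow from Proposition \ref{blowup}.

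The ideal of $X'$ contains $\I'$, so Theorem \ref{drop} gives (ii). Part (v) follows from \eqref{funct} and Proposition \ref{blowup}(iii), since $\wt X'$ and the preimage of $X'$ agree off $\wt E$.

By well-ordering, the iteration reaches a toroidal $X_N$, which is (a). No center meets the preimage of $\Xsm$, which gives (b). The toroidal divisor of $Y_N$ contains the preimages of all the centers. Off this divisor, $\Pi$ is therefore a strict open immersion under which $X$ pulls back to the toroidal stack $X_N$. This gives (c).

For (d), apply \eqref{funct} at each step. The blow-up pulls back either to an empty blow-up or to the next blow-up for $\wt X$. It remains to see that $X'$ pulls back to the proper transform of $\wt X$, and that the proviso persists.

If $g$ is saturated, then so are its base changes. They are flat by (T4), so they commute with schematic closure.

If $X$ is Cartier, then $\I'$ is invertible and $\max\inv(\I')<\max\inv(\I)\le(\infty)$. At a generic point of $E$ there are no ordinary parameters, so any ideal vanishing there has invariant at least $(\infty)$. Thus $V(\I')$ contains no component of $E$. It has no embedded points, as $Y'$ is normal. Hence $X'=V(\I')$ is again Cartier. The same holds for $\wt X$, and weak transforms commute with pullback.

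In both cases the pullback of $X_N$ is toroidal, so the sequence for $\wt X$ has ended as well. \qed

\subsection{Proof of Theorem \ref{weak}}

Let $\I_0$ be the ideal of $X$. While $\max\inv(\I_i)>1^c$, blow up $F(\I_i)$ and let $\I_{i+1}$ be the weak transform. These centers miss $\Xsm$, where the invariant remains $1^c$. This gives (b). By Theorem \ref{drop} and well-ordering, we reach $\max\inv(\I_N)=1^c$.

Let $Z_N$ be the maximal locus of $\I_N$, with its reduced structure. By Lemma \ref{smooth}, it is toroidal and contains $\Xsm$. Off the toroidal divisor of $Y_N$, the map $\Pi$ is a strict open immersion under which $\I_0$ pulls back to $\I_N$. So a point of $\Pi^{-1}(X)$ off that divisor has invariant at most $1^c$, and lies over $\Xsm$. This gives (c).

The generic points of the toroidal stack $Z_N$ lie off the toroidal divisor, hence over $\Xsm$. So $Z_N$ is the closure of $\Xsm$, which is $X_N$. This gives (a).

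A morphism of pairs preserves $c$, by Lemma \ref{smooth} and Theorem \ref{center}(iii). Weak transforms commute with pullback, since $s$ pulls back to $s$. So \eqref{funct} and Proposition \ref{blowup}(iii) apply at every step, and $\Pi$ is functorial. Finally, $X_N$ is the locus where $\I_N$ has invariant $1^c$, and it is cut out by $\I_N$ near that locus. So $X_N$ pulls back as well. \qed

\section{Two examples}

In this section affine spaces carry their toric logarithmic structure. The morphisms $\wt Y\to Y$ below become surjective when $\wt Y$ is replaced by $\wt Y\sqcup Y$.

\subsection{Proper transforms do not commute with base change}\label{s:ex}

Let
\[
X=V(t_1+t_2+t_3,\ ut_1-t_2^2)\subset Y=\Spec\kk[t_1,t_2,t_3,u].
\]
The maximal invariant is $(\infty)$, and the center is the monomial ideal $(t_1,t_2,t_3)$. The substitution $u=zt_1$ defines a logarithmically \'etale map from $\wt Y=\Spec\kk[t_1,t_2,t_3,z]$ to $Y$. The preimage $\wt X=V(t_1+t_2+t_3,\ zt_1^2-t_2^2)$ is integral and meets the torus. So this is a morphism of pairs.

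In the chart $(t_1,t_2,t_3)=(s,sa,sb)$ of the blow-ups,
\begin{align*}
X'&=V(1+a+b,\ u-sa^2),\\
X'\times_{Y'}\wt Y'&=V(1+a+b,\ s(z-a^2)),\\
\wt X'&=V(1+a+b,\ z-a^2).
\end{align*}
The pullback of $X'$ has the extra component $V(1+a+b,s)$.

The sequence $\Pi$ of Theorem \ref{main} does not pull back either. The extra component dominates the curve $V(1+a+b,s,u)$, at whose generic point $X'$ has invariant $(1,\infty)$. Some later center must contain that point. Its pullback contains the generic point of the extra component, whereas all later centers for $\wt X$ lie over $\wt X'$.

\subsection{No choice of centers avoids this}

\begin{proof}[Proof of Proposition \ref{nogo}]
Take
\[
X=V(t_1-t_2,\ t_1+t_3+t_4+t_5)\subset Y=\mathbb A^5.
\]
The maximal invariant is $(\infty)$, attained only at the origin. There are no ordinary parameters at the origin, so every toroidal center is monomial near it. By (iii), $Y'$ is then a toric stack whose fan subdivides the positive orthant and leaves its proper faces intact. By (ii), $X'$ contains no torus orbit $O_\sigma$.

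The proper transform of the plane $V(t_1,t_2,t_3+t_4+t_5)\subset X$ meets $E$ in a curve. Let $W$ be a component of this curve, with generic point in $O_\sigma$. The cone $\sigma$ contains the first two coordinate rays and meets the interior of the orthant. So $\dim O_\sigma\le2$. Since $O_\sigma\not\subset X'$, we get $\dim O_\sigma=2$ and $\dim\sigma=3$.

Choose a rational point $r$ in the relative interior of $\sigma$; its coordinates are all positive. Choose a rational three-dimensional subspace $L\ni r$ such that:
\begin{itemize}
\item $L$ meets the span of $\sigma$ only in the line through $r$;
\item on $L$, the coordinates $v_4$ and $v_5$ are combinations of $v_1,v_2,v_3$ with positive coefficients.
\end{itemize}
This is possible because, among real three-dimensional subspaces through $r$, the first condition is open and dense, and the second is open and nonempty. Let $\tau$ be the intersection of $L$ with the orthant. Let $\wt Y\to Y$ be the affine toric variety of $\tau$ for the lattice $\ZZ^5$. This map is logarithmically \'etale.

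The three boundary divisors of $\wt Y$ map into the planes $V(t_i,t_4,t_5)$, for $i=1,2,3$. Each plane meets $X$ only at the origin. So $\wt X=X\times_Y\wt Y$ meets the boundary exactly in the surface $O_\tau$. Now $\wt X$ is cut out by two equations in the Cohen--Macaulay fivefold $\wt Y$, and is smooth of dimension three on the torus. Hence it is reduced, of pure codimension two, and generically toroidal. So we have a morphism of pairs.

The fan of $\wt Y'=Y'\times_Y\wt Y$ contains $\sigma\cap\tau$, which is the ray through $r$. The corresponding four-dimensional orbit lies in $\wt E$ and maps onto $O_\sigma$. The preimage of $W$ in this orbit has dimension three and lies in the preimage of $X'$. But $\wt X'\cap\wt E$ has dimension at most two.
\end{proof}

\appendix

\section{Comparison with the recursive definition}\label{s:app}

This appendix only identifies our invariant and center with those of \cite[\S6.1]{Que22}. We recall the latter at a point $y\in V(\I)$. Let $a$ be the logarithmic order of $\I$, that is, its order in $\SO_y/(M^+)$.

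If $a=\infty$, the center there is the smallest monomial ideal containing $\I$. The invariant is $(\infty)$, or the empty sequence if $\I_y=0$. Lemma \ref{exist} gives exactly this, with $k=0$.

Suppose $a<\infty$, and put $b=(a-1)!$. Let $\mathscr D^{\le j}\I$ be generated by the derivatives of $\I$ of order at most $j$. One chooses an ordinary parameter $x_1\in\mathscr D^{\le a-1}\I$, and sets $H=V(x_1)$ and
\[
\mathcal C=\sum_{\sum_j(a-j)c_j\ge a!}\ \prod_{j=0}^{a-1}(\mathscr D^{\le j}\I)^{c_j}\Big|_H.
\]
The invariant is defined recursively as $(a,\inv_y(\mathcal C)/b)$. The center consists of $x_1$, with weight $1/a$, and a lift of the center of $\mathcal C$, with its weights multiplied by $b$.

\begin{proposition}
The invariant and the center of \S\ref{s:inv} satisfy this recursion.
\end{proposition}

\begin{proof}
Let $P$ be a presentation at $y$ beginning with $(x_1,1/a)$. Define $P_H$ by deleting $x_1$, restricting to $H$, and dividing all weights by $b$. By Lemma \ref{local}, $F_t(P_H)=F_{bt}(P)|_H$. We claim that $P$ is $\I$-admissible if and only if $P_H$ is $\mathcal C$-admissible.

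If $P$ is admissible, Lemma \ref{calc}(i) gives $\mathscr D^{\le j}\I\subset F_{(a-j)/a}(P)$. So $\mathcal C\subset F_b(P)|_H$. Conversely, let $P_H$ be admissible, and take $f\in\I$ and $j<a$. Then $(\partial_1^jf|_H)^{a!/(a-j)}\in\mathcal C$, so $\partial_1^jf|_H\in F_{1-j/a}(P)|_H$. Thus the terms of $f$ with $x_1$-exponent $j$ lie in $F_1(P)$. So do those with exponent at least $a$, and the claim follows.

Now take $P$ from Lemma \ref{exist}. By \eqref{next}, $w_1=1/a$. By Lemma \ref{calc}, we may assume that $P$ begins with $x_1$. The ideal $\mathcal C$ has logarithmic order at least $a!$, so the weights of its ordinary parameters are at most $1/a!$. Its presentation from Lemma \ref{exist} is therefore $P^\sharp_H$ for some $P^\sharp$ beginning with $(x_1,1/a)$. By the claim,
\[
\inv_y(\I)=(a,\inv(P_H)/b)\le(a,\inv_y(\mathcal C)/b)=\inv(P^\sharp)\le\inv_y(\I).
\]
So equality holds throughout.

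Theorem \ref{center}(i) then gives $F(P)\subset F(P^\sharp)$ and $F(P_H^\sharp)\subset F(P_H)$. By the second inclusion, each generator of $P^\sharp$ of weight $t$ lies in $F_t(P)+(x_1)$. It therefore lies in $F_t(P)$: for ordinary parameters because $t\le w_1$, and for monomials by \eqref{mono}. Hence $F(P)=F(P^\sharp)$.
\end{proof}

\begin{thebibliography}{ABQTW25}

\bibitem[ABQTW25]{ABQTW25} D. Abramovich, A. Belotto da Silva, M. H. Quek, M. Temkin, and J. W{\l}odarczyk, \emph{Logarithmic resolution of singularities in characteristic 0 using weighted blow-ups}, arXiv:2503.13341.

\bibitem[AQ21]{AQ21} D. Abramovich and M. H. Quek, \emph{Logarithmic resolution via multi-weighted blow-ups}, arXiv:2112.06361.

\bibitem[AQS24]{AQS24} D. Abramovich, M. H. Quek, and B. Schober, \emph{Resolving plane curves using stack-theoretic blow-ups}, arXiv:2412.16426.

\bibitem[ATW20]{ATW20} D. Abramovich, M. Temkin, and J. W{\l}odarczyk, \emph{Principalization of ideals on toroidal orbifolds}, J. Eur. Math. Soc. \textbf{22} (2020), 3805--3866.

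\bibitem[ATW24]{ATW24} D. Abramovich, M. Temkin, and J. W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024); arXiv:1906.07106.

\bibitem[Bra25]{Bra25} M. J.-L. Brais, \emph{Streamlining resolution of singularities with weighted blow-ups}, arXiv:2512.01859.

\bibitem[Kat89]{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Kat94]{Kat94} K. Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem[McQ20]{McQ20} M. McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. \textbf{30} (2020), 858--909.

\bibitem[Ogu18]{Ogu18} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.

\bibitem[QR22]{QR22} M. H. Quek and D. Rydh, \emph{Weighted blow-ups}, preprint.

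\bibitem[Que22]{Que22} M. H. Quek, \emph{Logarithmic resolution via weighted toroidal blow-ups}, Algebr. Geom. \textbf{9} (2022). References are to the version arXiv:2005.05939.

\bibitem[Tem23]{Tem23} M. Temkin, \emph{Relative and logarithmic resolution of singularities}, arXiv:2303.00407.

\bibitem[Tem25a]{Tem25a} M. Temkin, \emph{Dream resolution and principalization I: enough derivations}, arXiv:2503.18205.

\bibitem[Tem25b]{Tem25b} M. Temkin, \emph{Dream resolution and principalization II: excellent schemes}, arXiv:2507.11698.

\bibitem[W{\l}o22]{Wlo22} J. W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\bibitem[W{\l}o26]{Wlo26} J. W{\l}odarczyk, \emph{Functorial simple normal crossings resolution of quasi-excellent schemes in characteristic zero}, arXiv:2612.45015.

\end{thebibliography}

\end{document}
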